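\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A short proof of the sharp homogenization rate\\ for higher order parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niu and Xu proved an $O(\va)$ error estimate in $L^2(0,T;H^{m-1}(\Om))$ for parabolic systems of order $2m$ with bounded measurable coefficients that oscillate periodically in space and time. We give a short proof of this estimate, for Dirichlet and Neumann conditions simultaneously. The usual calculation with skew-symmetric flux correctors is replaced by one operator identity, applied to a periodic potential of the corrector.
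\end{abstract}

\section{Introduction}

Let $\Om\subset\R^d$ be a bounded Lipschitz domain, $0<T<\infty$ and $\Om_T=\Om\times(0,T)$. We study $\R^n$-valued solutions of
\begin{equation}\label{eq}
\pa_tu_\va+\cL_\va u_\va=f\ \text{ in }\Om_T,\qquad u_\va(0)=h,
\end{equation}
where
\[
\cL_\va=(-1)^m\sum_{|\alpha|=|\beta|=m}D^\alpha\big(A^{\alpha\beta}(x/\va,t/\va^{2m})D^\beta\big).
\]
Let $E$ be the Euclidean space of arrays $\xi=(\xi_\alpha)_{|\alpha|=m}$ with $\xi_\alpha\in\R^n$, and put
\[
\D u=(D^\alpha u)_{|\alpha|=m},\qquad \D^*Z=(-1)^m\sum_{|\alpha|=m}D^\alpha Z_\alpha .
\]
For a periodic function $g(y,s)$ we write $g_\va(x,t)=g(x/\va,t/\va^{2m})$. Thus $\cL_\va=\D^*A_\va\D$. The real measurable matrix $A(y,s):E\to E$ is required to satisfy, for some $\mu>0$,
\begin{equation}\label{cond}
A\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A|\le\mu^{-1},\qquad A\text{ is $\mathbb Z^{d+1}$-periodic}.
\end{equation}

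The boundary condition is encoded in a pair of spaces:
\begin{center}
\begin{tabular}{llll}
Dirichlet: & $V=H_0^m(\Om)$, & $W=H_0^{m-1}(\Om)$, & $W'=H^{-m+1}(\Om)$;\\[2pt]
Neumann: & $V=H^m(\Om)$, & $W=H^{m-1}(\Om)$, & $W'=\widetilde H^{-m+1}(\Om)$.
\end{tabular}
\end{center}
Primes denote dual spaces. For $g\in L^2(\Om;E)$ we regard $\D^*g$ as the functional $\phi\mapsto\int_\Om g\cdot\D\phi$ on $V$. A weak solution of \eqref{eq} is a function in $L^2(0,T;V)\cap H^1(0,T;V')$ that has initial value $h$ and satisfies the equation in $L^2(0,T;V')$. By the classical variational theory \cite[Chapter 3]{LM}, it exists uniquely for $f\in L^2(0,T;V')$ and $h\in L^2(\Om)$, and
\begin{equation}\label{energy}
\|u_\va\|_{L^2(0,T;V)}+\|u_\va\|_{L^\infty(0,T;L^2(\Om))}\le C\big\{\|f\|_{L^2(0,T;V')}+\|h\|_{L^2(\Om)}\big\}.
\end{equation}
Throughout, $C$ and $c$ are positive constants depending only on $d,n,m,\mu,T$ and $\Om$.

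The homogenized problem, posed in the same space $V$, is
\begin{equation}\label{eq0}
\pa_tu_0+\cL_0u_0=f\ \text{ in }\Om_T,\qquad u_0(0)=h,
\end{equation}
where $\cL_0=\D^*\bar A\D$ and $\bar A$ is the constant matrix defined in \eqref{cell}. We prove the following result, which comprises Theorems 1.1 and 1.2 of Niu and Xu \cite{NX}.

\begin{theorem}\label{main}
Suppose that $\Om$ is of class $C^{m,1}$ and that \eqref{cond} holds. For either boundary condition, let $f\in L^2(0,T;W')$ and $h\in L^2(\Om)$, and let $u_\va$ and $u_0$ solve \eqref{eq} and \eqref{eq0}. If $u_0\in L^2(0,T;H^{m+1}(\Om))$, then for every $\va>0$,
\[
\|u_\va-u_0\|_{L^2(0,T;H^{m-1}(\Om))}\le C\va M,
\]
where
\begin{equation}\label{M}
M=\|u_0\|_{L^2(0,T;H^{m+1}(\Om))}+\|f\|_{L^2(0,T;W')}+\|h\|_{L^2(\Om)}.
\end{equation}
\end{theorem}

The proof rests on one identity. Let $\Lambda=(-1)^m\sum_{|\alpha|=m}D^{2\alpha}$ act on each component of a vector or an array. Then $\D^*\D=\Lambda$ and $\D^*\Lambda=\Lambda\D^*$, and therefore
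\begin{equation}\label{key}
(\pa_t+\cL_\va)\,\D^*=\D^*\,\cP_\va,\qquad\text{where}\quad \cP_\va=\pa_t+\Lambda+(A_\va-I)\D\D^* .
\end{equation}
In Section 2 we write the corrector as $\chi=\D^*\Phi$, with $\Phi$ periodic and $\cP_1\Phi=\bar A-A$. We then consider
\begin{equation}\label{w}
w_\va=u_\va-u_0-\psi_\va,\qquad \psi_\va=\va^{2m}\D^*(\Phi_\va K),
\end{equation}
where $K$ is a smooth, compactly supported approximation of $\D u_0$. By \eqref{key}, the source term in the equation for $w_\va$ is automatically of the form $\D^*r_\va$. Leibniz's rule bounds $r_\va$ pointwise.

This argument takes the place of the three families of flux correctors in \cite{NX}, the three correction terms built from them and from $\chi$, and the term-by-term calculation of the error. The other steps become shorter too. Section 3 needs one mollification and no smooth cut-off functions. In Section 4 the dual solution enters only through its energy in a boundary layer, so duality reduces to the Cauchy--Schwarz inequality in two regions. No result of \cite{NX} is used. As in that paper, the last step requires an $H^{m+1}$ estimate for constant coefficients. This classical estimate involves no homogenization, and we prove it in Section 5 for completeness.

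We close the introduction with the background and the sources of our tools. The qualitative theory is treated in \cite{BLP}. Smoothing at scale $\va$ as a way to handle unbounded correctors comes from Zhikov and Pastukhova \cite{ZP}; see \cite{P} for higher order elliptic operators. The passage from an $O(\sqrt\va)$ energy estimate to an $O(\va)$ estimate by duality goes back to Griso \cite{G} and Suslina \cite{S1,S2}. Geng and Shen \cite{GS} proved the parabolic theorem for $m=1$, and we follow their overall scheme, including truncation before mollification. Their two correction terms can in fact be combined into an expression of the form \eqref{w}.

The closest precedent for our potential is due to Y.~Xu \cite[Section 2.4]{X}, who constructs flux correctors for second order systems from a periodic heat equation and remarks that the construction extends to higher order. For $m=1$, our $\Phi$ is, up to sign, one block of his flux corrector. That work and the recent stochastic theory \cite{GX} use the full skew-symmetric tensor. What we add is the observation that, through \eqref{key}, this single block gives the entire error equation for every $m$.

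\section{Correctors and the error equation}

\subsection{A potential for the corrector}

Let $Y=[-\frac12,\frac12)^{d+1}$. The corrector $\chi(y,s):E\to\R^n$ is the periodic weak solution, with mean zero, of the usual cell problem, and it determines $\bar A$:
\begin{equation}\label{cell}
\pa_s\chi+\D^*(A+A\D\chi)=0,\qquad \bar A=\int_Y(A+A\D\chi).
\end{equation}
Here operators act on matrices column by column. Testing the equation for $\chi\xi$ with $\chi\xi$, we find
\[
\bar A\xi\cdot\xi=\int_YA(\xi+\D\chi\,\xi)\cdot(\xi+\D\chi\,\xi)\ge\mu\|\xi+\D\chi\,\xi\|_{L^2(Y)}^2\ge\mu|\xi|^2 .
\]
The left side is at most $C|\xi|\,\|\xi+\D\chi\,\xi\|_{L^2(Y)}$, so $\|\D\chi\|_{L^2(Y)}+|\bar A|\le C$. In particular, \eqref{energy} also holds for $u_0$.

\begin{lemma}\label{potential}
There is a periodic matrix $\Phi(y,s):E\to E$ such that $\D^*\Phi=\chi$,
\begin{equation}\label{Phi}
\cP_1\Phi=\bar A-A,
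\end{equation}
and both $\pa_s\Phi$ and
\[
\Psi:=1+\sum_{j=0}^{2m}|\na^j\Phi|
\]
have $L^2(Y)$ norm at most $C$.
\end{lemma}

\begin{proof}
On the Fourier mode $(k,\ell)\in\mathbb Z^d\times\mathbb Z$, the operator $\pa_s+\Lambda$ is multiplication by $2\pi i\ell+\sum_{|\alpha|=m}(2\pi k)^{2\alpha}$. This number has modulus at least $c(|\ell|+|k|^{2m})$. The right side of
\begin{equation}\label{heat}
(\pa_s+\Lambda)\Phi=\bar A-A+(I-A)\D\chi
\end{equation}
is bounded in $L^2(Y)$ and has mean zero. Hence \eqref{heat} has a periodic solution with the stated bounds.

Applying $\D^*$ to \eqref{heat} and using \eqref{cell} gives $(\pa_s+\Lambda)\D^*\Phi=(\pa_s+\Lambda)\chi$. Both $\D^*\Phi$ and $\chi$ have mean zero, so they are equal. Substituting $\chi=\D^*\Phi$ in \eqref{heat} gives \eqref{Phi}.
\end{proof}

\subsection{The equation for $w_\va$}

For a smooth field $K$, set
\[
[K]=\va^{2m}|\pa_tK|+\sum_{k=1}^{2m}\va^k|\na^kK|.
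\]

\begin{lemma}\label{residual}
Let $K\in C_c^\infty(\Om_T;E)$ and define $w_\va,\psi_\va$ by \eqref{w}. For either boundary condition, $w_\va$ is the weak solution of
\begin{equation}\label{eqw}
(\pa_t+\cL_\va)w_\va=\D^*r_\va,\qquad w_\va(0)=0,
\end{equation}
with a field $r_\va$ satisfying
\begin{equation}\label{r}
|r_\va|\le C|\D u_0-K|+C\Psi_\va[K].
\end{equation}
Moreover,
\begin{equation}\label{psi}
|\na^j\psi_\va|\le C\va^{m-j}\Psi_\va(|K|+[K])\qquad\text{for }0\le j\le m.
\end{equation}
\end{lemma}

\begin{proof}
The field $Z=\va^{2m}\Phi_\va K$ has compact support in $\Om_T$. Its time derivative and its spatial derivatives up to order $2m$ lie in $L^2$. Thus $\psi_\va=\D^*Z$ belongs to $L^2(0,T;V)\cap H^1(0,T;V')$ and vanishes near $t=0$. By \eqref{key},
\[
(\pa_t+\cL_\va)\psi_\va=\D^*\cP_\va Z.
\]
This distributional identity may be tested with any element of $V$, because $Z$ has compact support. Since $(\pa_t+\cL_\va)(u_\va-u_0)=\D^*(\bar A-A_\va)\D u_0$, we obtain \eqref{eqw} with
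\[
r_\va=(\bar A-A_\va)\D u_0-\cP_\va Z.
\]

Expand $\cP_\va Z$ by Leibniz's rule. The terms in which $K$ is not differentiated add up to $(\cP_1\Phi)_\va K$, which equals $(\bar A-A_\va)K$ by \eqref{Phi}. The other terms are $\va^{2m}\Phi_\va\pa_tK$ and bounded multiples of $\va^k(\na^{2m-k}\Phi)_\va\na^kK$ with $1\le k\le 2m$. This proves \eqref{r}. Leibniz's rule applied to $\na^{m+j}Z$ gives \eqref{psi}.
\end{proof}

\section{Smoothing and boundary layer estimates}

From now on $0<\va\le1$, since for $\va>1$ Theorem \ref{main} follows from \eqref{energy}. Put
\[
\delta(x,t)=\min\big\{\operatorname{dist}(x,\pa\Om),\ t^{1/(2m)},\ (T-t)^{1/(2m)}\big\}\quad\text{in }\Om_T,
\]
and $\delta=0$ elsewhere. Let $\Sigma_a=\{z\in\Om_T:\delta(z)<a\}$ for $0<a\le\infty$, so that $\Sigma_\infty=\Om_T$. Functions in $L^2(\Om_T)$ are extended by zero.

Write $\rho\circ(y,s)=(\rho y,\rho^{2m}s)$, and let $\mathbb B\subset Y$ be the open ball of radius $\frac12$ about the origin of $\R^{d+1}$. Then
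\begin{equation}\label{reach}
|\delta(z-\rho\circ\zeta)-\delta(z)|<\rho\qquad\text{for }\zeta\in\mathbb B.
\end{equation}
For $\theta\in C_c^\infty(\mathbb B)$ define
\[
S_\rho^\theta g(z)=\int\theta(\zeta)\,g(z-\rho\circ\zeta)\,d\zeta,\qquad
N_\rho g(z)=\Big(\int_Y|g(z-\rho\circ\zeta)|^2d\zeta\Big)^{1/2}.
\]
We have $|S_\rho^\theta g|\le\|\theta\|_{L^2}N_\rho g$. A derivative can be moved onto the kernel:
\begin{equation}\label{move}
\rho^{|\gamma|}D^\gamma S^\theta_\rho g=S_\rho^{D^\gamma\theta}g,\qquad \rho^{2m}\pa_tS_\rho^\theta g=S_\rho^{\pa_s\theta}g .
\end{equation}
Fubini's theorem and the periodicity of $\Psi$ give, with norms taken over $\R^{d+1}$,
\begin{equation}\label{fubini}
\|N_\rho g\|_{L^2}=\|g\|_{L^2},\qquad \|\Psi_\va N_\va g\|_{L^2}=\|\Psi\|_{L^2(Y)}\|g\|_{L^2}.
\end{equation}
Fix $\varphi\in C_c^\infty(\mathbb B)$ with $\int\varphi=1$, and write $S_\rho=S_\rho^\varphi$.

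\begin{lemma}\label{smooth}
Let $G\in L^2(\Om_T;E)$ and $K=S_\va(\mathbf 1_{\Om_T\setminus\Sigma_{2\va}}G)$. Then $K\in C_c^\infty(\Om_T;E)$ and
\begin{equation}\label{rough}
\|\Psi_\va(|K|+[K])\|_{L^2(\Sigma_a)}\le C\|G\|_{L^2(\Sigma_{a+\va})}\qquad\text{for }0<a\le\infty.
\end{equation}
Suppose also that $\na G\in L^2(\Om_T)$ and that $\pa_tG=\sum_{|\gamma|\le2m-1}D^\gamma g_\gamma$ as distributions in $\Om_T$, with $g_\gamma\in L^2(\Om_T)$. Put $J=|\na G|+\sum_\gamma|g_\gamma|$. Then
\begin{equation}\label{fine}
\|G-K\|_{L^2(\Om_T\setminus\Sigma_{3\va})}+\|\Psi_\va[K]\|_{L^2(\Om_T\setminus\Sigma_{3\va})}\le C\va\|J\|_{L^2(\Om_T)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{reach}, $K$ is supported in $\{\delta\ge\va\}$. By \eqref{reach} and \eqref{move},
\[
|K|+[K]\le CN_\va(\mathbf 1_{\Sigma_{a+\va}}G)\quad\text{on }\Sigma_a .
\]
Now \eqref{fubini} gives \eqref{rough}.

For \eqref{fine}, we work at points of $\Om_T\setminus\Sigma_{3\va}$ and take $0<\rho\le\va$. There $K=S_\va G$, and all the kernels below are supported inside $\Om_T$. Moving each $D^\gamma$ onto the kernel costs at most $\rho^{1-2m}$, so
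\begin{equation}\label{basic}
|S_\rho^\theta(\na G)|+\rho^{2m-1}|S_\rho^\theta(\pa_tG)|\le C_\theta\, N_\rho J .
\end{equation}
To estimate $\na^kK$, keep one derivative on $G$ and move the other $k-1$ onto the kernel. Then \eqref{basic} yields $[K]\le C\va N_\va J$, and \eqref{fubini} bounds the second term of \eqref{fine}. Next,
\[
\pa_\rho S_\rho G=-\sum_{i=1}^dS_\rho^{y_i\varphi}(\pa_iG)-2m\rho^{2m-1}S_\rho^{s\varphi}(\pa_tG),
\]
so $|\pa_\rho S_\rho G|\le CN_\rho J$ by \eqref{basic}. Take $L^2$ norms and integrate over $0<\rho<\va$. Since $S_\rho G\to G$ in $L^2$ as $\rho\to0$, this bounds the first term.
\end{proof}

\begin{lemma}\label{layer}
For $u\in L^2(0,T;H^{m+1}(\Om))\cap L^\infty(0,T;L^2(\Om))$,
\[
\|\D u\|_{L^2(\Sigma_{4\va})}\le C\va^{1/2}\big\{\|u\|_{L^2(0,T;H^{m+1}(\Om))}+\|u\|_{L^\infty(0,T;L^2(\Om))}\big\}.
\]
\end{lemma}

\begin{proof}
The one-dimensional embedding $H^1\subset L^\infty$, applied along segments transversal to $\pa\Om$, gives
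\[
\int_{\{x\in\Om:\,\operatorname{dist}(x,\pa\Om)<4\va\}}|\D u(t)|^2\le C\va\|u(t)\|^2_{H^{m+1}(\Om)}.
\]
The rest of $\Sigma_{4\va}$ lies over two time intervals of length at most $(4\va)^{2m}$. On these we use interpolation and Young's inequality:
\[
\|\D u(t)\|_{L^2}^2\le C\|u(t)\|_{H^{m+1}}^{2m/(m+1)}\|u(t)\|_{L^2}^{2/(m+1)}\le C\va\|u(t)\|_{H^{m+1}}^2+C\va^{-m}\|u(t)\|_{L^2}^2 .
\]
Integrate in $t$ and note that $\va^{2m}\va^{-m}\le\va$.
\end{proof}

The last auxiliary estimate concerns constant coefficients only. Its proof is in Section 5.

\begin{lemma}\label{reg}
If $\Om$ is of class $C^{m,1}$, $f\in L^2(0,T;W')$ and $h=0$, then the solution of \eqref{eq0} satisfies
\[
\|u_0\|_{L^2(0,T;H^{m+1}(\Om))}\le C\|f\|_{L^2(0,T;W')}.
\]
\end{lemma}

\section{Convergence rates for both boundary conditions}

\subsection{The $O(\sqrt\va)$ energy estimate}

Define $K$ as in Lemma \ref{smooth} with $G=\D u_0$, and let $w_\va,\psi_\va,r_\va$ be as in Lemma \ref{residual}.

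\begin{theorem}\label{half}
Let $\Om$ be a bounded Lipschitz domain, assume \eqref{cond}, and suppose that the quantity $M$ in \eqref{M} is finite. Then
\begin{gather}
\|r_\va\|_{L^2(\Om_T\setminus\Sigma_{3\va})}\le C\va M,\qquad \|r_\va\|_{L^2(\Sigma_{3\va})}\le C\va^{1/2}M,\label{rest}\\
\|\psi_\va\|_{L^2(0,T;H^{m-1}(\Om))}\le C\va M,\label{psiest}\\
\|w_\va\|_{L^2(0,T;H^m(\Om))}+\|\D u_\va\|_{L^2(\Sigma_{3\va})}\le C\va^{1/2}M.\label{ulayer}
\end{gather}
\end{theorem}

\begin{proof}
For either choice of $W$, the Riesz representation theorem expresses $f$, as a distribution in $\Om_T$, as a sum of spatial derivatives of order at most $m-1$ of functions with $L^2(\Om_T)$ norm at most $CM$. The same is true of $\cL_0u_0$, because $u_0\in L^2(0,T;H^{m+1}(\Om))$. Hence $\pa_tG=\D(f-\cL_0u_0)$ has the form required in Lemma \ref{smooth}, with $\|J\|_{L^2}\le CM$. The first estimate in \eqref{rest} follows from \eqref{r} and \eqref{fine}.

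By \eqref{r}, \eqref{psi} and \eqref{rough}, and then by Lemma \ref{layer} and the energy estimate for $u_0$,
\begin{equation}\label{three}
\big\|\,|r_\va|+|\D\psi_\va|+|\D u_0|\,\big\|_{L^2(\Sigma_{3\va})}\le C\|\D u_0\|_{L^2(\Sigma_{4\va})}\le C\va^{1/2}M.
\end{equation}
This contains the second estimate in \eqref{rest}. Estimate \eqref{psiest} follows from \eqref{psi} and \eqref{rough} with $a=\infty$.

Finally, \eqref{energy} applied to \eqref{eqw} gives
\[
\|w_\va\|_{L^2(0,T;V)}\le C\|r_\va\|_{L^2(\Om_T)}\le C\va^{1/2}M.
\]
Since $u_\va=w_\va+\psi_\va+u_0$, this and \eqref{three} prove \eqref{ulayer}.
\end{proof}

\subsection{The $O(\va)$ estimate}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $F\in L^2(0,T;W')$ have norm one, and let $v$ be the weak solution, in the same space $V$, of
\[
-\pa_tv+\D^*A_\va^{\top}\D v=F,\qquad v(T)=0.
\]
Then $v(x,T-t)$ solves a problem of the form \eqref{eq}, with source $F(T-t)$, zero initial value and coefficient matrix $A^\top(y,T\va^{-2m}-s)$. This matrix satisfies \eqref{cond} with the same $\mu$. By Lemma \ref{reg}, the quantity \eqref{M} for this problem is at most $C$. The layer $\Sigma_{3\va}$ is invariant under $t\mapsto T-t$, so \eqref{energy} and \eqref{ulayer} give
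\[
\|\D v\|_{L^2(\Om_T)}\le C,\qquad \|\D v\|_{L^2(\Sigma_{3\va})}\le C\va^{1/2}.
\]

Test \eqref{eqw} with $v$ and integrate by parts in time, using $w_\va(0)=v(T)=0$. Splitting $\Om_T$ into $\Sigma_{3\va}$ and its complement, we obtain from \eqref{rest} that
\[
\Big|\int_0^T\langle F,w_\va\rangle\,dt\Big|=\Big|\int_{\Om_T}r_\va\cdot\D v\Big|\le C\va^{1/2}M\cdot\va^{1/2}+C\va M .
\]
The supremum over $F$ gives $\|w_\va\|_{L^2(0,T;W)}\le C\va M$. Since $u_\va-u_0=w_\va+\psi_\va$, the theorem follows from \eqref{psiest}.
\end{proof}

\section{Regularity for constant coefficients}

We prove Lemma \ref{reg} by the classical method of difference quotients and resolvent estimates. Two standard facts about Sobolev spaces on a bounded Lipschitz domain are used.
\begin{itemize}
\item[(a)] \emph{The Lions--Ne\v cas lemma} \cite{N,AG}. For any integer $k$, if $q$ and $\na q$ belong to $H^{k-1}$, then $q\in H^k$ and $\|q\|_{H^k}\le C(\|q\|_{H^{k-1}}+\|\na q\|_{H^{k-1}})$.
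\item[(b)] \emph{Interpolation} \cite[Sections 2 and 4]{CHM}. For $m\ge2$ and either boundary condition, $W=(L^2,V)_{1-1/m,2}$, and by duality $W'=(L^2,V')_{1-1/m,2}$. For $m=1$ we simply have $W'=L^2$.
\end{itemize}

\begin{lemma}\label{elliptic}
Let $\Om$ be of class $C^{m,1}$. If $v\in V$ and $\cL_0v=g\in W'$, then
\[
\|v\|_{H^{m+1}(\Om)}\le C\big(\|g\|_{W'}+\|v\|_{H^m(\Om)}\big).
\]
\end{lemma}

\begin{proof}
Normalize so that $\|g\|_{W'}+\|v\|_{H^m}=1$. Every membership asserted below comes with a norm bound $C$. Write $\langle g,\phi\rangle=\sum_{|\alpha|\le m-1}\int_\Om g_\alpha\cdot D^\alpha\phi$ with $g_\alpha\in L^2$.

Multiply $v$ by an element of a partition of unity and flatten the boundary by a $C^{m,1}$ map. Such a map preserves $H^k$ for $k\le m+1$. We obtain a function $u$ with bounded support, in $H_0^m(\R^d_+)$ or $H^m(\R^d_+)$ according to the boundary condition, such that
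\begin{equation}\label{flat}
\int B\D u\cdot\D\phi=\sum_{|\alpha|\le m}\int b_\alpha\cdot D^\alpha\phi
\end{equation}
for all $\phi$ in the same space. The change of variables acts on the top order derivatives through an invertible Lipschitz matrix, so $B$ is Lipschitz and $B\xi\cdot\xi\ge c|\xi|^2$. All $b_\alpha$ lie in $L^2$. Those with $|\alpha|=m$ lie in $H^1$, because they are combinations, with Lipschitz coefficients, of derivatives of $v$ of order at most $m-1$.

Let $\Delta_\sigma$ be a difference quotient in a direction $x_j$ with $j<d$. Taking $\phi=-\Delta_{-\sigma}\Delta_\sigma u$ in \eqref{flat} gives
\[
\|\D\Delta_\sigma u\|_{L^2}^2\le C\|\Delta_\sigma u\|_{H^m}\le C\big(1+\|\D\Delta_\sigma u\|_{L^2}\big).
\]
Hence $\pa_ju\in H^m$ for $j<d$. In an interior patch this works in every direction and finishes the proof.

In a boundary patch it remains to treat $D^\nu u$, where $\nu=(0,\dots,0,m)$. We work in a cube of $\R^d_+$ outside which $u$ vanishes, and put $q=B^{\nu\nu}D^\nu u$. By the tangential estimate, $D^\alpha(B^{\alpha\beta}D^\beta u)\in H^{1-m}$ whenever $|\alpha|=|\beta|=m$ and $(\alpha,\beta)\ne(\nu,\nu)$. So \eqref{flat} gives $D^\nu q\in H^{1-m}$. Every other derivative of $q$ of order at most $m$ also lies in $H^{1-m}$, since $q\in L^2$ and $\pa_jq\in L^2$ for $j<d$. Applying (a) $m$ times, we get $q\in H^1$. As $B^{\nu\nu}$ has a Lipschitz inverse, $D^\nu u\in H^1$.
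\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{reg}]
Complexify the spaces. For $\tau\in\R$ and $g\in V'$, the Lax--Milgram lemma gives a unique $q\in V$ with $(i\tau+1+\cL_0)q=g$. Testing with $q$ and taking real and imaginary parts, we find
\[
\|q\|_V^2+|\tau|\,\|q\|_{L^2}^2\le C|\langle g,q\rangle| .
\]
It follows that $\|\tau q\|_{L^2}\le C\|g\|_{L^2}$ if $g\in L^2$. It also follows that $\|q\|_V\le C\|g\|_{V'}$, and then the equation gives $\|\tau q\|_{V'}\le C\|g\|_{V'}$. By (b), $\|\tau q\|_{W'}\le C\|g\|_{W'}$ for $g\in W'$. Lemma \ref{elliptic}, applied to $\cL_0q=g-(1+i\tau)q$, now yields
\begin{equation}\label{resolvent}
\|q\|_{H^{m+1}(\Om)}\le C\|g\|_{W'}\qquad\text{uniformly in }\tau .
\end{equation}

Extend $f$ by zero outside $(0,T)$. Continue $u_0$ as a solution for $t>T$ and by zero for $t<0$. Then $U=e^{-t}u_0$ satisfies $(\pa_t+1+\cL_0)U=e^{-t}f$ for all times, and $U\in L^2(\R;V)$ by the energy identity. Take the Fourier transform in $t$. Estimate \eqref{resolvent} and Plancherel's theorem give $\|U\|_{L^2(\R;H^{m+1}(\Om))}\le C\|f\|_{L^2(0,T;W')}$, which proves the lemma.
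\end{proof}

\end{document}
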